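\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pt}{\mathrm{pt}}

\title{Fibers over infinity of arbitrary toric Landau--Ginzburg models}
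\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheltsov and Przyjalkowski conjectured that the fiber over infinity of a compactified toric Landau--Ginzburg model of a smooth Fano variety $X$ has $h^0(-K_X)-1$ components. We show that this number is always a lower bound. If $X$ satisfies Gamma Conjecture~I, we prove the equality for \emph{all} toric Landau--Ginzburg models of $X$, with no assumption on the toric degeneration. We prove the same unconditionally for Fano threefolds, toric varieties, flag varieties, and many complete intersections. The equality can fail for a cubic surface equipped with a non-trivial divisor class.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Let $X$ be a smooth complex Fano variety of dimension $n\geqslant 2$, with quantum period $G_X(t)=\sum G_kt^k$ (see \cite{CCGK16}). Consider a Laurent polynomial $\p$ on the torus $\T=(\C^*)^n$. We denote the character lattice of $\T$ by $N$ and its dual by $M$. We always assume that the Newton polytope $\Delta\subset N_\R$ of $\p$ contains the origin in its interior, and we put
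$$
\nabla=\big\{u\in M_\R\ \big|\ \langle u,v\rangle\geqslant -1\text{ for all }v\in\Delta\big\},\qquad d(\p)=n!\vol(\nabla).
$$
The polynomial $\p$ is a \emph{weak Landau--Ginzburg model} of $X$ if it satisfies the \emph{period condition}: possibly after adding a constant to $\p$, the constant term $[\p^k]$ equals $k!\,G_k$ for every $k$. A \emph{log Calabi--Yau compactification} of $\p$ is a commutative diagram
$$
\xymatrix{
\T\ar@{^{(}->}[rr]\ar[d]_{\p}&&Z\ar[d]^{\f}\\
\C\ar@{^{(}->}[rr]&&\PP^1}
$$
in which $Z$ is a proper variety with terminal singularities, $\T$ is open in $Z$, and $\f^*(\infty)\sim -K_Z$. This includes the smooth compactifications of \cite{CP20}. We write $[\f^{-1}(\infty)]$ for the number of irreducible components of $\f^{-1}(\infty)$.

A weak Landau--Ginzburg model that has such a compactification is called \emph{toric} if it also satisfies the \emph{toric condition} (cf.\ \cite[Definition~6]{Prz17}). This condition asks for a flat projective family over a smooth curve with two properties. Its general fiber is a smooth Fano variety deformation equivalent to $X$. Its special fiber is a normal toric variety $T$ whose fan polytope, the convex hull of the primitive generators of the rays, is $\Delta$.

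\begin{conjecture}[{\cite[Conjecture~1.6]{CP20}}]
\label{conjecture:main}
Every log Calabi--Yau compactification $(Z,\f)$ of a toric Landau--Ginzburg model of $X$ satisfies
$$
\big[\f^{-1}(\infty)\big]=h^0(-K_X)-1.
$$
\end{conjecture}

For threefolds, an equivalent statement was proposed by Harder \cite{Ha16}. In \cite[Theorem~1.7]{CP20}, Cheltsov and Przyjalkowski verified the conjecture for the standard models of Fano threefolds. They also verified it for Givental's models of complete intersections in projective spaces, and of toric varieties whose duals have crepant resolutions. Przyjalkowski \cite{Prz21} added the standard models of del Pezzo surfaces and of index one coverings of projective spaces.

As explained in \cite[\S1]{Prz21}, these results are governed by the lattice points of $\nabla$. Those count the sections of $-K_T$, and hence the sections of $-K_X$ if the degeneration is polarized by the anticanonical class. The toric condition does not require such a polarization, and without it the count can go wrong.

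\begin{example}
\label{example:quadric}
The quadric $X=\PP^1\times\PP^1$ degenerates to the Hirzebruch surface $\mathbb{F}_4$. The fan polygon of $\mathbb{F}_4$ is the Newton polygon of
$$
\p_1=y+\frac{(1+x)^2}{xy^2}.
$$
This polynomial has a log Calabi--Yau compactification with nine components over infinity (see Section~\ref{section:cubic}), while $h^0(-K_X)-1=8$. Only the period condition prevents $\p_1$ from being a counterexample.
\end{example}

So a proof for arbitrary degenerations has to use Gromov--Witten invariants. Our main theorem does this, and it applies to every toric Landau--Ginzburg model of the varieties in question.

\begin{theorem}
\label{theorem:main}
Let $(Z,\f)$ be any log Calabi--Yau compactification of any toric Landau--Ginzburg model of $X$. Then
$$
\big[\f^{-1}(\infty)\big]\geqslant h^0(-K_X)-1.
$$
Equality holds if $X$ is
\begin{itemize}
\item[{\bf \S 5:}] a variety satisfying Gamma Conjecture~I, for instance a flag variety $G/P$;
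\item[{\bf \S 7:}] a del Pezzo surface or a Fano threefold;
\item[{\bf \S 8:}] a toric variety, a complete intersection of divisors $L_j$ in a product $Y$ of projective spaces with $-K_Y-\sum L_j$ ample, or more generally a toric complete intersection as in Proposition~\ref{proposition:ci};
\end{itemize}
or a product of varieties from the last two items.

Suppose, in any of these cases, that $Z$ is smooth and $\f^{-1}(\infty)$ has simple normal crossings, with $s_j$ strata of codimension $j$ in $Z$. Then
$$
h^0(-kK_X)=1+\sum_{j=1}^n s_j\binom{k}{j}\qquad\text{for all }k\geqslant 0.
$$
In particular, $s_n=(-K_X)^n$.
\end{theorem}

The inequality opposite to the first one comes from the following result, which does not involve degenerations.

\begin{theorem}
\label{theorem:divisibility}
Let $X$ be one of the varieties listed in Theorem~\ref{theorem:main}. Let $\p$ be a weak Landau--Ginzburg model of $X$ that has a log Calabi--Yau compactification. Then $(-K_X)^n/d(\p)$ is a positive integer.
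\end{theorem}

This integer can exceed $1$. It is $3$ for the weak Landau--Ginzburg model $(x^3+y^3+1)/xy$ of $\PP^2$.

Toric Landau--Ginzburg models are also defined for pairs $(X,B)$ with $B\in\mathrm{Pic}(X)\otimes\C$. One then weights the contribution of a curve class $\beta$ to $G_X$ by $e^{-B\cdot\beta}$ (see \cite{Prz17}). Conjecture~\ref{conjecture:main} concerns the case $B=0$, and this restriction turns out to be necessary.

\begin{theorem}
\label{theorem:cubic}
Let $X$ be a smooth cubic surface. There are a class $B$ and a toric Landau--Ginzburg model of $(X,B)$ with a smooth log Calabi--Yau compactification such that $[\f^{-1}(\infty)]=9$, although $h^0(-K_X)-1=3$.
\end{theorem}

\begin{remark}
We do not prove Conjecture~\ref{conjecture:main} for all Fano varieties. We reduce it to one property of the series $G_X$ and the number $(-K_X)^n$, stated in Definition~\ref{definition:visible}. Gamma Conjecture~I implies this property. The toric counterexamples to Gamma Conjecture~I found in \cite{GHIKLS24} have it as well, by Section~\ref{section:ci}.
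\end{remark}

\medskip

The paper is arranged as follows. Section~\ref{section:components} expresses $[\f^{-1}(\infty)]$ through $\nabla$. Section~\ref{section:degenerations} gives the lower bound, and shows that it is attained if $d(\p)=(-K_X)^n$. Section~\ref{section:periods} reads off a multiple of $d(\p)$ from the periods. Sections~\ref{section:gamma}--\ref{section:ci} treat the varieties listed in Theorem~\ref{theorem:main}, and Section~\ref{section:cubic} proves Theorem~\ref{theorem:cubic}.

\section{Components over infinity}
\label{section:components}

Put $\Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$. For a prime divisor $E$ on a normal variety birational to $\T$, the number
$$
A(E)=1+\ord_E(\Omega)
$$
is the log discrepancy of $E$ with respect to any complete toric pair. Hence $A(E)\geqslant 0$. Equality holds exactly when $E$ is \emph{toric}, that is, when $\ord_E$ is the monomial valuation $v_u$ of a primitive vector $u\in M$. For every non-zero $u\in M$, the number $v_u(\p)=\min_{v\in\Delta}\langle u,v\rangle$ is a negative integer, and $u\in k\nabla$ if and only if $v_u(\p)\geqslant -k$.

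The next statement extends the count made in \cite{Prz17,Prz21} for compactifications built from reflexive polytopes.

\begin{proposition}
\label{proposition:components}
Let $(Z,\f)$ be a log Calabi--Yau compactification of $\p$, and let $D=\f^*(\infty)$.
\begin{enumerate}
\item The divisor $D$ is reduced, $\mathrm{div}(\Omega)=-D$, and the fibers of $\f$ are connected.
\item One has $[\f^{-1}(\infty)]=|\nabla\cap M|-1$.
\item If $Z$ is smooth and $D$ has simple normal crossings, then $|k\nabla\cap M|=1+\sum_j s_j\binom{k}{j}$ for all $k\geqslant 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
First we note that a monomial $x^v$ with $v\neq 0$ is never regular on $Z\setminus D$. Otherwise it would be integral over $\C[\p]$, because $\f$ is proper. Then $\p$ would be algebraic over $\C(x^v)$, so $\Delta$ would lie on a line.

Let $\Omega_Z$ be a rational $n$-form with divisor $-D$. The ratio $\Omega/\Omega_Z$ is a unit on $\T$, hence a scalar multiple of a monomial. All poles of $\Omega$ are toric divisors, and $\p$ has a pole along every toric divisor. So this ratio is regular on $Z\setminus D$, and it must be constant. Thus $\mathrm{div}(\Omega)=-D$, and $D$ is reduced because $A\geqslant 0$.

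The base of the Stein factorization of $\f$ is a rational curve that is unramified over $\infty$. If it had two points over $\infty$, there would be a non-constant unit on $Z\setminus D$. Such a unit is a multiple of a monomial, which we have excluded. This proves (1).

By (1), every component of $D$ is toric, and its vector $u$ satisfies $v_u(\p)=-1$. Conversely, let $u\in\nabla\cap M$ be non-zero. Then $v_u(\p)=-1$, so $u$ is primitive and defines a toric divisor $E$ with $\ord_E(D)=1$. The discrepancy of $E$ over $Z$ equals $\ord_E(\Omega)+\ord_E(D)=0$. Since $Z$ is terminal, $E$ is a divisor on $Z$. This proves (2).

The non-zero points of $k\nabla\cap M$ correspond to the valuations $v=c\ord_E$ with $c\in\Z_{>0}$, $A(E)=0$ and $v(D)\leqslant k$. In the setting of (3), these are the monomial valuations at the generic points of the strata of $D$ whose weights are positive integers with sum at most $k$. A stratum of codimension $j$ carries $\binom{k}{j}$ of them.
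\end{proof}

\section{Toric degenerations}
\label{section:degenerations}

The aim of this section is the following statement.

\begin{proposition}
\label{proposition:degeneration}
Suppose that $\p$ satisfies the toric condition for $X$. Then $h^0(-kK_X)\leqslant|k\nabla\cap M|$ for all $k\geqslant 1$, and hence $(-K_X)^n\leqslant d(\p)$. If $(-K_X)^n=d(\p)$, then $h^0(-kK_X)=|k\nabla\cap M|$ for all $k\geqslant 1$.
\end{proposition}

The proof follows the usual pattern for extending pluricanonical forms by vanishing theorems. See \cite{dFH11,Kim25} for related results on families of varieties of Fano type.

In this section, $\Omega$ and $A(E)$ refer to the open orbit of $T$, whose character lattice is $M$. Let $R_k$ be the space of Laurent polynomials supported in $k\nabla$. The map $g\mapsto g\,\Omega^{-k}$ identifies $R_k$ with $H^0(T,-kK_T)$. For a subspace $V\subset R_k$, let $\ord_E(V)$ be the least order along $E$ of its non-zero elements.

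\begin{lemma}
\label{lemma:estimate}
Let $V_r\subset R_r$ be subspaces such that $\dim(R_r/V_r)=o(r^n)$, and fix $k\geqslant 1$. If $r$ is sufficiently large and divisible, then
$$
\frac{k+1}{r}\ord_E(V_r)<\ord_E(g)+A(E)
$$
for every non-zero $g\in R_k$ and every prime divisor $E$ over $T$.
\end{lemma}

\begin{proof}
Write $A=A(E)$. Let $\bar v$ be the linear function on $M_\R$ given by $\bar v(u)=\ord_E(x^u)$, and put $\varphi=-\min_\nabla\bar v$. The origin is interior to $\nabla$, so $\varphi$ is bounded below by a fixed norm of $\bar v$. We have $A+\varphi>0$, since $A=0$ implies $\bar v\neq 0$. Also $\ord_E(g)\geqslant -k\varphi$.

We claim that there is a constant $C$, depending only on $\nabla$, such that
\begin{equation}
\label{equation:izumi}
\ord_E(h)\leqslant Cl(A+\varphi)\qquad\text{for all $l\geqslant 1$ and all non-zero $h\in R_l$}.
\end{equation}
To see this, embed the torus in $\PP^n$, with toric boundary $\partial$. The divisor of zeros of $h$ on $\PP^n$ has degree at most $C_1l$, so its log canonical threshold is at least $1/(C_1l)$. The log discrepancy of $E$ over $\PP^n$ is $A+\ord_E(\partial)$. Therefore $\ord_E(h)\leqslant C_1l(A+\ord_E(\partial))$. Finally, $\ord_E(\partial)$ is a piecewise linear function of $\bar v$, so it is at most $C_2\varphi$. This gives \eqref{equation:izumi}.

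Fix a rational $\varepsilon>0$ with $(k+1)(C+1)\varepsilon<1$, and put $l=\varepsilon r$. For $r$ large and divisible, $l$ is an integer, the polytope $(r-l)\nabla$ is integral, and $\dim R_l>\dim(R_r/V_r)$. None of these conditions involves $E$.

Let $u$ be a vertex of $(r-l)\nabla$ at which $\bar v$ is minimal. The subspace $x^uR_l\subset R_r$ meets $V_r$ non-trivially. By \eqref{equation:izumi},
$$
\ord_E(V_r)\leqslant-(r-l)\varphi+Cl(A+\varphi)\leqslant -r\varphi+(C+1)\varepsilon r(A+\varphi).
$$
Hence $\frac{k+1}{r}\ord_E(V_r)<A-k\varphi\leqslant A+\ord_E(g)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:degeneration}]
Let $\mathcal{X}\to\mathcal{C}$ be the degeneration, and let $T$ be its fiber over a point $o$. Shrinking $\mathcal{C}$, we may assume that it is affine, that $o$ is a principal divisor, and that all other fibers are smooth Fano varieties. The variety $\mathcal{X}$ is normal, and it is smooth at the smooth points of $T$.

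The $\mathcal{O}(\mathcal{C})$-module $\mathcal{E}_k=H^0(\mathcal{X},-k(K_{\mathcal{X}}+T))$ is finite and torsion free. Its rank is $h^0(-kK_X)$ by Kodaira vanishing. Adjunction on the smooth locus of $T$ gives a restriction map $\mathcal{E}_k\to R_k$, whose kernel is $\mathfrak{m}_o\mathcal{E}_k$. So its image $V_k$ has dimension $h^0(-kK_X)$, and the inequalities follow.

Now assume that $(-K_X)^n=d(\p)$, so that $\dim(R_r/V_r)=o(r^n)$. Fix $k$. Choose $r$ as in Lemma~\ref{lemma:estimate}, and such that $-rK$ is very ample on a general fiber. Let $\pi\colon\mathcal{W}\to\mathcal{X}$ be a projective resolution, and let $S$ be the proper transform of $T$.

The elements of $\mathcal{E}_r$ are rational sections of $-r(K_{\mathcal{W}}+S)$. For a suitable $\pi$, their divisors have the form $H+F$, where $H$ moves in a base point free system, $F$ is a fixed divisor that need not be effective, and $\mathrm{Supp}(F)\cup S$ has simple normal crossings. The divisor $H$ is nef and big over $\mathcal{C}$. We have $\pi_*F\geqslant 0$, and $S\not\subset\mathrm{Supp}(F)$ because $V_r\neq 0$. For a prime divisor $E\subset S$, the coefficient of $E$ in $F|_S$ is
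$$
\ord_E(V_r)-r\big(A(E)-1\big).
$$

Put $L=-k(K_{\mathcal{W}}+S)-\lfloor\frac{k+1}{r}F\rfloor$. Then
$$
L-S-K_{\mathcal{W}}\sim_\Q\tfrac{k+1}{r}H+\big\{\tfrac{k+1}{r}F\big\}.
$$
Kawamata--Viehweg vanishing \cite[Theorem~1-2-3]{KMM87} gives $H^1(\mathcal{W},L-S)=0$. So every section of $L|_S=-kK_S-\lfloor\frac{k+1}{r}F|_S\rfloor$ extends to a section of $L$. Since $\pi_*F\geqslant 0$, sections of $L$ belong to $\mathcal{E}_k$.

Take a non-zero $g\in R_k$. The form $g\,\Omega^{-k}$ is a section of $L|_S$ if and only if
$$
\ord_E(g)-k\big(A(E)-1\big)+1>\tfrac{k+1}{r}\ord_E(V_r)-(k+1)\big(A(E)-1\big)
$$
for all prime divisors $E\subset S$. This is the inequality of Lemma~\ref{lemma:estimate}. Hence $V_k=R_k$.
\end{proof}

Propositions~\ref{proposition:components} and~\ref{proposition:degeneration} prove the inequality in Theorem~\ref{theorem:main}. They reduce its other assertions to the bound $d(\p)\leqslant(-K_X)^n$.

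\begin{remark}
If $-K_{\mathcal{X}}$ is $\Q$-Cartier and relatively ample, then $d(\p)=(-K_T)^n=(-K_X)^n$, and the period condition is not needed. This is automatic when $X$ has Picard rank one. Example~\ref{example:quadric} shows that it is not automatic in higher rank.
\end{remark}

\section{Periods}
\label{section:periods}

From now on, we put $m=n-1$ and
$$
I_\p(\lambda)=\sum_{k\geqslant 0}[\p^k]\lambda^{-k-1},\qquad I_X(\lambda)=\sum_{k\geqslant 0}k!\,G_k\lambda^{-k-1}.
$$
Adding a constant to $\p$ only translates $\lambda$. By a \emph{branch} of such a series we mean a function on a real ray $\lambda\gg 0$, obtained by analytic continuation along some path. For a function $F$ on such a ray, put
$$
c(F)=(2\pi i)^m\,m!\lim_{\lambda\to+\infty}\frac{\lambda F(\lambda)}{(\log\lambda)^m}
$$
if the limit exists. The original series have $c=0$.

\begin{proposition}
\label{proposition:periods}
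Suppose that $\p$ has a log Calabi--Yau compactification. Then $c(F)\in d(\p)\Z$ for every branch $F$ of $I_\p$.
\end{proposition}

\begin{proof}
Choose a smooth projective toric compactification of $\T$ whose fan refines the normal fan of $\Delta$. Let $P$ be one of its fixed points, given by a cone with generators $u_1,\dots,u_n$. In the toric coordinates at $P$ we have
$$
\p=y_1^{-a_1}\cdots y_n^{-a_n}\,\p_P(y),\qquad a_j=-v_{u_j}(\p)\geqslant 1,
$$
where $\p_P$ is a polynomial with $\p_P(0)\neq 0$. The cone meets $\nabla$ in the simplex with vertices $0$ and $u_j/a_j$. Hence
\begin{equation}
\label{equation:fixed-points}
d(\p)=\sum_P\frac{1}{a_1\cdots a_n}.
\end{equation}

Blowing up inside the boundary and away from the fixed points, we get a smooth projective variety $W$ such that $\p$ extends to a morphism $W\to\PP^1$ and $W\setminus\T$ has simple normal crossings. Write $t=1/\lambda$, and let $W_t$ be the fiber $\p=\lambda$. The form $\Omega$ has only simple poles, and they all lie in $W_0$. So $\eta_t=\Omega/d\log t$ is a relative logarithmic form near $W_0$, and it is holomorphic on the smooth fibers $W_t$ with $t\neq 0,\infty$.

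A general fiber of $\f$ is connected, is terminal, and has trivial canonical class. Therefore $h^{m,0}(W_t)=1$ for general $t$. Let $Q$ be the cup product pairing on $H^m(W_t)$.

\emph{The norm of $\eta_t$.} We use a standard local computation (cf.\ \cite{BJ17}). At a point lying on $s$ components of $W_0$, there are coordinates such that $t=y_1^{a_1}\cdots y_s^{a_s}$ and
$$
\Omega=g\,\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_s}{y_s}\wedge dy_{s+1}\wedge\dots\wedge dy_n
$$
with $g$ holomorphic. A small polydisc contributes $O(|\log t|^{s-1})$ to $\int|\eta_t\wedge\bar\eta_t|$. If $s=n$, its contribution is
$$
|g(0)|^2\,\frac{(4\pi)^m|\log t|^m}{m!\,a_1\cdots a_n}+O\big(|\log t|^{m-1}\big).
$$
If $s=n$ and $g(0)\neq 0$, then the exceptional divisor of the blow up of this point has $A=0$. It is therefore toric, so the point is one of the fixed points $P$. At these points $g(0)=\pm 1$. By \eqref{equation:fixed-points},
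\begin{equation}
\label{equation:norm}
\big|Q(\eta_t,\bar\eta_t)\big|\sim d(\p)\,\frac{(4\pi)^m|\log t|^m}{m!}\qquad\text{as }t\to+0.
\end{equation}

\emph{The cycle $\gamma$.} Choose a fixed point $P$ and a small $\epsilon>0$. For large $\lambda$, the function $(2\pi i)^nI_\p(\lambda)$ is, up to sign, the integral of $\Omega/(\lambda-\p)$ over the torus $|y_1|=\dots=|y_n|=\epsilon$. Take residues in $y_1$. There is no pole at $y_1=0$, since $a_1\geqslant 1$. We get
\begin{equation}
\label{equation:gamma}
(2\pi i)^m\lambda I_\p(\lambda)=\pm\int_\gamma\eta_t,
\end{equation}
where $\gamma=W_t\cap\{|y_1|<\epsilon,\ |y_2|=\dots=|y_n|=\epsilon\}$. This is an integral cycle in the Milnor fiber at $P$. We identify cycles with their Poincar\'e duals.

\emph{The monodromy.} Let $\mathcal{N}$ be the logarithm of the unipotent part of the monodromy around $t=0$. We use the following properties of the limit mixed Hodge structure on $H^m(W_t)$ (see \cite{Sch73,St77} and \cite[Chapter~11]{PS08}).

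One has $\mathcal{N}^{m+1}=0$, and $\ker\mathcal{N}^m$ is the part of weight less than $2m$. The quotient by this part has type $(m,m)$, so $\mathcal{N}^m$ has rank at most $h^{m,0}=1$. Restriction to the Milnor fiber at $P$ is a morphism of mixed Hodge structures, and the $m$-th cohomology of the Milnor fiber of a monomial in $n$ variables is pure of weight $2m$. Finally, since $\eta_t$ is logarithmic, for a suitable sign of $\mathcal{N}$ we have
$$
[\eta_t]=\exp\Big(\frac{\log t}{2\pi i}\,\mathcal{N}\Big)e(t),
$$
where $e(t)$ is a convergent power series in a root of $t$.

It follows that $\gamma$ is orthogonal to $\ker\mathcal{N}^m$, so it lies in the image of $\mathcal{N}^m$. By \eqref{equation:gamma}, $\gamma\neq 0$. Hence there is $\kappa\in\Q$ such that
$$
\mathcal{N}^mx=\kappa\,Q(x,\gamma)\,\gamma\qquad\text{for all }x.
$$
Since $\mathcal{N}\gamma=0$, formula \eqref{equation:gamma} gives $Q(e(0),\gamma)=\pm(2\pi i)^m$. Therefore
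$$
\big|Q(\eta_t,\bar\eta_t)\big|\sim\frac{|\log t|^m}{m!\,\pi^m}\,\big|Q\big(e(0),\mathcal{N}^m\overline{e(0)}\big)\big|=|\kappa|\,\frac{(4\pi)^m|\log t|^m}{m!}.
$$
Comparing with \eqref{equation:norm}, we get $|\kappa|=d(\p)$.

Now let $F$ be a branch of $I_\p$. We may move its path slightly so that it avoids the singular fibers. By \eqref{equation:gamma}, there is an integral cycle $\delta$ such that
$$
(2\pi i)^m\lambda F(\lambda)=Q(\delta,\eta_t)=\pm\,\kappa\,Q(\delta,\gamma)\,\frac{(\log\lambda)^m}{m!}+O\big((\log\lambda)^{m-1}\big).
$$
Thus $c(F)=\pm\, d(\p)\,Q(\delta,\gamma)\in d(\p)\Z$.
\end{proof}

\begin{definition}
\label{definition:visible}
The degree of $X$ is \emph{visible} if some branch $F$ of $I_X$ satisfies $c(F)=\pm(-K_X)^n$.
\end{definition}

\begin{corollary}
\label{corollary:reduction}
If the degree of $X$ is visible, then all conclusions of Theorems~\ref{theorem:main} and~\ref{theorem:divisibility} hold for $X$.
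\end{corollary}

\begin{proof}
We may assume that $I_\p=I_X$. Then Proposition~\ref{proposition:periods} gives $(-K_X)^n\in d(\p)\Z$, which is Theorem~\ref{theorem:divisibility}. In particular, $d(\p)\leqslant(-K_X)^n$. If $\p$ satisfies the toric condition, Proposition~\ref{proposition:degeneration} now gives $h^0(-kK_X)=|k\nabla\cap M|$ for all $k$. It remains to apply Proposition~\ref{proposition:components}.
\end{proof}

\section{Gamma Conjecture I and flag varieties}
\label{section:gamma}

Let $(\,,)$ be the Poincar\'e pairing on $H^{\mathrm{even}}(X,\C)$. Let $U$ be the operator of small quantum multiplication by $c_1=c_1(X)$, with all quantum parameters equal to $1$. It is self-adjoint. Let $\nu$ act on $H^{2j}(X)$ as multiplication by $n-j$, so that $\nu+\nu^*=n$.

Take the flat sections of the quantum connection of \cite{GGI16}, put $t=1/z$, and multiply them by $t^{-n/2}$. They become the solutions of
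\begin{equation}
\label{equation:quantum}
t\,\frac{dy}{dt}=-(tU+\nu)\,y.
\end{equation}
By \cite[Proposition~2.3.1]{GGI16}, these are the functions $y_\alpha(t)=t^{-\nu}R(t)\,t^{-c_1}\alpha$ with $\alpha\in H^{\mathrm{even}}(X,\C)$, where $R$ is an entire matrix function and $R(0)=\mathrm{id}$.

Let $\widehat\Gamma=\prod\Gamma(1+\delta_j)$, where $\delta_j$ are the Chern roots of $X$. We need three standard facts (see \cite[\S\S2--3]{GGI16} and \cite[\S\S1--3]{GI19}).
\begin{itemize}
\item[(a)] As $t\to+0$, one has $(y_{\widehat\Gamma}(t),1)\sim\frac{(-K_X)^n}{n!}(-\log t)^n$.
\item[(b)] The function $y_\pt$ is entire, $(y_\pt(t),1)=G_X(-t)$, and $(y_\pt(-t),y_{\widehat\Gamma}(t))=t^{-n}$.
\item[(c)] The function $s(t)=t^{n/2}y_{\widehat\Gamma}(t)$ satisfies $(s(e^{\pi i}t),s(t))=(2\pi)^n\chi(\mathcal{O}_X)=(2\pi)^n$.
\end{itemize}

Following \cite{GGI16} and \cite[\S2.1]{GHIKLS24}, we say that $X$ \emph{satisfies Gamma Conjecture~I} if two conditions hold. First, $U$ has a simple real eigenvalue $\lambda_0$, and all other eigenvalues have smaller real part. Second, the solutions $y$ of \eqref{equation:quantum} such that $e^{\lambda_0t}y(t)$ grows at most polynomially as $t\to+\infty$ are exactly the multiples of $y_{\widehat\Gamma}$. All flag varieties $G/P$ satisfy it by \cite{CL17,Ch25}.

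\begin{proposition}
\label{proposition:gamma}
If $X$ satisfies Gamma Conjecture~I, then its degree is visible.
\end{proposition}

\begin{proof}
As in \cite{BJL81,GGI16}, we pass to the Laplace dual system
\begin{equation}
\label{equation:dual}
(\lambda-U)\,\phi'(\lambda)=(\nu-1)\,\phi(\lambda).
\end{equation}
It has a regular singularity with integral exponents at infinity. Write $y_\pt=\sum y_kt^k$. Then $\phi_\pt=\sum(-1)^kk!\,y_k\lambda^{-k-1}$ solves \eqref{equation:dual}, so it converges for large $\lambda$. By (b), we have $(\phi_\pt,1)=I_X$.

Let $\Psi$ be an eigenvector of $U$ for $\lambda_0$ with $(\Psi,\Psi)=1$, and put $\xi=\lambda-\lambda_0$. The system \eqref{equation:dual} has a simple pole at $\lambda_0$, with residue $x\mapsto((\nu-1)x,\Psi)\Psi$. This map has rank at most one, and it multiplies $\Psi$ by $\frac n2-1\geqslant 0$. Hence there is a solution
$$
\phi_0=\frac{\xi^{n/2-1}}{\Gamma(n/2)}\big(\Psi+O(\xi)\big),
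$$
where the factor in brackets is holomorphic. Near $\lambda_0$, every solution is a holomorphic function plus a multiple of $\phi_0$ if $n$ is odd, or of $\phi_0\log\xi$ if $n$ is even. So continuing $\phi_\pt$ counterclockwise around $\lambda_0$ adds $\ell\phi_0$ to it, for some $\ell\in\C$. Thus
$$
F=I_X+\ell\,(\phi_0,1)
$$
is a branch of $I_X$. We will compute $c(F)$.

Put $y_0(t)=\int_{\lambda_0}^\infty e^{-\lambda t}\phi_0(\lambda)\,d\lambda$. Integration by parts shows that $y_0$ solves \eqref{equation:quantum}, because $(\lambda-U)\phi_0$ vanishes at $\lambda_0$. We may rotate the ray of integration inside the half-plane $\mathrm{Re}\,\lambda>\lambda_0$. Watson's lemma then gives
$$
y_0(t)=t^{-n/2}e^{-\lambda_0t}\big(\Psi+o(1)\big)\qquad\text{as }t\to\infty,\quad|\arg t|\leqslant\pi/2.
$$
By Gamma Conjecture~I, $y_0=\kappa\, y_{\widehat\Gamma}$ for some $\kappa$. Applying (c) with $\arg t=-\pi/2$ and $|t|\to\infty$, we get
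\begin{equation}
\label{equation:kappa}
\kappa^2=(2\pi)^{-n}.
\end{equation}

Next, $y_\pt(-t)=\frac{1}{2\pi i}\oint e^{\lambda t}\phi_\pt(\lambda)\,d\lambda$, with the integral taken over a large circle. Shrink this circle to a loop around a slit $[\lambda_0-\epsilon,\lambda_0]$ together with a path in the half-plane $\mathrm{Re}\,\lambda\leqslant\lambda_0-\epsilon$. At $\lambda_0-\sigma$, the value of $\phi_\pt$ on the upper edge of the slit exceeds the value on the lower edge by $\ell\phi_0$, evaluated at $\xi=e^{-\pi i}\sigma$. Hence, as $t\to+\infty$,
$$
y_\pt(-t)=-\frac{\ell}{2\pi i}\,e^{-\pi i(n/2-1)}\,t^{-n/2}e^{\lambda_0t}\big(\Psi+o(1)\big).
$$
Pairing this with $y_0(t)$ and using (b), we obtain
\begin{equation}
\label{equation:ell}
\ell=\pm\,2\pi\, i^{m}\kappa.
\end{equation}

Finally, $(\phi_0,1)$ has a leading term $C\lambda^a(\log\lambda)^b$ at infinity. By (a), its Laplace transform is asymptotic to $\kappa\frac{(-K_X)^n}{n!}(-\log t)^n$ as $t\to+0$. This forces $a=-1$, $b=m$ and $C=\kappa(-K_X)^n/m!$. By \eqref{equation:kappa} and \eqref{equation:ell},
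$$
c(F)=(2\pi i)^m\,\ell\kappa\,(-K_X)^n=\pm(-K_X)^n.\qedhere
$$
\end{proof}

\section{Positive Landau--Ginzburg models}
\label{section:positive}

We call a weak Landau--Ginzburg model $\q$ of $X$ a \emph{positive model} if its coefficients are non-negative real numbers, its exponents generate the character lattice, and $d(\q)=(-K_X)^n$. We do not ask $\q$ to have a compactification or to satisfy the toric condition.

If $\q_1$ and $\q_2$ are positive models of $X_1$ and $X_2$, written in disjoint variables, then $\q_1+\q_2$ is a positive model of $X_1\times X_2$. Indeed, quantum periods multiply \cite{CCGK16}, and the dual polytope of $\q_1+\q_2$ is the product of the dual polytopes.

The next proof uses Galkin's conifold point \cite{Ga14}, and the positive real locus as in \cite{GI19}.

\begin{proposition}
\label{proposition:positive}
If $X$ has a positive model $\q$, then its degree is visible.
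\end{proposition}

\begin{proof}
We may assume that the constant term of $\q$ is positive. The function $u\mapsto\q(e^u)$ on $\R^n$ is proper and has positive definite Hessian. So it has a unique critical point, which is a minimum. Let $\lambda_0$ be the minimal value. Rescaling the variables, we may assume that it is attained at $x=(1,\dots,1)$.

On the compact torus $|x_1|=\dots=|x_n|=1$ we have $\mathrm{Re}\,\q\leqslant\lambda_0$. Equality holds only at $(1,\dots,1)$, because the exponents generate the lattice. For $\lambda>\lambda_0$,
$$
I_\q(\lambda)=\frac{1}{(2\pi)^n}\int_{[0,2\pi]^n}\frac{d\theta}{\lambda-\q(e^{i\theta})}.
$$

By the Morse lemma, there are holomorphic coordinates $w$ centered at $(1,\dots,1)$, real on the real locus, such that $\q=\lambda_0+\sum w_j^2$ and $\Omega=a(w)\,dw$ with $a(0)>0$. Put $\xi=\lambda-\lambda_0$ and
$$
\rho(\lambda)=\frac{d}{d\lambda}\vol\big\{u\in\R^n\ \big|\ \q(e^u)\leqslant\lambda\big\}.
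$$
The function $\rho$ is real analytic on $(\lambda_0,\infty)$. Integrating the Taylor series of $a$ over spheres, we see that $\rho=\xi^{n/2-1}b(\xi)$ near $\lambda_0$, with $b$ holomorphic.

Near $w=0$, the compact torus is a graph $w=is+h(s)$, where $s$ and $h(s)$ lie in $\R^n$ and $h(s)=O(|s|^2)$. Multiplying $h$ by a cut-off function, we deform the torus so that it agrees with $i\R^n$ near $w=0$. The inequality $\mathrm{Re}\,\q<\lambda_0$ is preserved away from $w=0$. Thus, modulo a function holomorphic at $\lambda_0$,
$$
I_\q(\lambda)\equiv\frac{1}{(2\pi)^n}\int_{|s|^2\leqslant\epsilon}\frac{a(is)\,ds}{\xi+|s|^2}=\frac{1}{(2\pi)^n}\int_0^\epsilon\frac{\sigma^{n/2-1}b(-\sigma)}{\xi+\sigma}\,d\sigma.
$$
When $\xi$ goes once around zero, the pole $\sigma=-\xi$ crosses the segment of integration once. This adds $\pm(2\pi)^{-n}\cdot 2\pi i\cdot i^{n-2}\rho$ to $I_\q$. So $F=I_\q\pm(2\pi i)^{-m}\rho$ is a branch of $I_\q$.

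The difference between $\log\q(e^u)$ and the maximum of $\langle u,\cdot\rangle$ on the Newton polytope of $\q$ is bounded. Hence
$$
\vol\big\{\q(e^u)\leqslant\lambda\big\}\sim\frac{d(\q)}{n!}(\log\lambda)^n.
$$
Being a period of an algebraic family, $\rho$ has a leading term $C\lambda^a(\log\lambda)^b$ at infinity with $a\in\Q$. Therefore $\rho\sim\frac{d(\q)}{m!}\lambda^{-1}(\log\lambda)^m$, and $c(F)=\pm\, d(\q)=\pm(-K_X)^n$. Since $I_X$ is a real translate of $I_\q$, the assertion follows.
\end{proof}

\section{Del Pezzo surfaces and Fano threefolds}
\label{section:threefolds}

\begin{proposition}
\label{proposition:threefolds}
Every smooth del Pezzo surface and every smooth Fano threefold has a positive model.
\end{proposition}

\begin{proof}
Let $X$ be a del Pezzo surface of degree at least $3$. By \cite[\S3]{Prz17}, it has a weak Landau--Ginzburg model $\q$ with a reflexive Newton polygon, binomial coefficients along the edges, and $d(\q)=K_X^2$. Two adjacent boundary lattice points of a reflexive polygon form a basis, so $\q$ is a positive model. In degrees $1$ and $2$ we use, respectively, the models
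$$
g=\frac{(a+b+1)^6}{ab^2},\qquad h=\frac{(a+b+1)^4}{ab}
$$
from \cite[\S2]{Prz21}. They have $d(g)=1$ and $d(h)=2$.

Let $X$ be a threefold with $-K_X$ very ample. Then $X$ has a weak Landau--Ginzburg model $\q$ that is a Minkowski polynomial \cite{ACGK12,CCGK16}. Its Newton polytope $\Delta$ is reflexive. Its coefficients are non-negative, and they are positive at all lattice points of the edges of $\Delta$. By \cite[Corollary~35]{Prz17}, it has a log Calabi--Yau compactification with $(-K_X)^3/2+2$ components over infinity. By Proposition~\ref{proposition:components} and Pick's formula, this number equals $d(\q)/2+2$. So $d(\q)=(-K_X)^3$.

Let $N'\subset N$ be generated by the lattice points of the edges of $\Delta$. We show that $N'=N$ (cf.\ \cite{BK06}). A general anticanonical surface in the toric Fano threefold of $\Delta$ misses the torus fixed points. Subdividing the edges at all their lattice points resolves it to a K3 surface. The toric cover given by $N'\subset N$ induces an \'etale cover of this K3 surface, of degree $[N:N']$. This cover is connected, because the preimage of an ample divisor is connected. Hence $N'=N$.

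Seven families remain. For them we take the following polynomials (cf.\ \cite[\S2]{CP20}), where $\Sigma=a+b+c+1$.
$$
\begin{array}{c|c|c}
\text{family}&\q&(-K_X)^3\\ \hline
1.1&\Sigma^6/(abc)&2\\
1.11&g/c+c&8\\
2.1&(1+c)g+1/c&4\\
2.2&\Sigma^2/a+\Sigma^4/(bc)&6\\
2.3&(1+c)h+1/c&8\\
9.1&h+c+1/c&12\\
10.1&g+c+1/c&6
\end{array}
$$
The multinomial theorem and the formulas for $G_X$ in \cite{CCGK16} give the period condition. For families 2.1 and 2.3, it is convenient to write $\q+1=(1+c)(\phi+1/c)$ with $\phi=g$ or $\phi=h$. In all cases the exponents clearly generate $\Z^3$.

It remains to compute $d(\q)$. For $\phi\in\{g,h\}$, slicing the dual polytope along the last coordinate gives
\begin{gather*}
d(\phi/c+c)=8d(\phi),\qquad d(\phi+c+1/c)=6d(\phi),\\
d\big((1+c)\phi+1/c\big)=4d(\phi).
\end{gather*}
For family 1.1, the vertices of $\nabla$ are the basis vectors and $-\frac13(1,1,1)$, so $d(\q)=2$. For family 2.2, the polytope $\nabla$ is piecewise unimodularly equivalent to
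$$
\big\{w\in\R^4\ \big|\ \min w_j=0,\ \ w_0+w_1\leqslant 1,\ \ 2w_0+w_2+w_3\leqslant 1\big\}.
$$
Its volume is $\frac12+\frac1{12}+\frac5{24}+\frac5{24}=1$, so $d(\q)=6$. Thus $d(\q)=(-K_X)^3$ in every row.
\end{proof}

For threefolds, we also get an upper bound that does not use the toric condition.

\begin{corollary}
Let $\p$ be a weak Landau--Ginzburg model of a smooth Fano threefold $X$. Let $(Z,\f)$ be a smooth log Calabi--Yau compactification of $\p$ such that $\f^{-1}(\infty)$ has simple normal crossings. Then, for some integer $e\geqslant 1$,
$$
\big[\f^{-1}(\infty)\big]=\frac{(-K_X)^3}{2e}+2\leqslant h^0(-K_X)-1.
$$
\end{corollary}

\begin{proof}
By Proposition~\ref{proposition:components}(3), the function $L(k)=|k\nabla\cap M|$ is a polynomial. The lattice points in the interior of $(k+1)\nabla$ are those of $k\nabla$. So Ehrhart reciprocity gives $L(-1-k)=-L(k)$. Since $L(0)=1$ and the leading coefficient is $d(\p)/6$, we get $L(1)=d(\p)/2+3$. By Propositions~\ref{proposition:positive} and~\ref{proposition:threefolds} and Corollary~\ref{corollary:reduction}, we have $d(\p)=(-K_X)^3/e$ for an integer $e\geqslant 1$. Now use Proposition~\ref{proposition:components}(2) and the equality $h^0(-K_X)=(-K_X)^3/2+3$.
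\end{proof}

\section{Toric varieties and complete intersections}
\label{section:ci}

Let $Y$ be a smooth toric Fano variety with toric divisors $D_1,\dots,D_r$. Consider a partition
$$
\{1,\dots,r\}=S\sqcup S_0\sqcup S_1\sqcup\dots\sqcup S_c
$$
in which $S_1,\dots,S_c$ are non-empty and the classes $D_b$, $b\in S$, form a basis of $\mathrm{Pic}(Y)$. For $j\geqslant 1$, put $L_j=\sum_{i\in S_j}D_i$. Put $L_0=-K_Y-L_1-\dots-L_c$.

\begin{proposition}
\label{proposition:ci}
Suppose that $L_0$ is ample. Suppose also that each of $L_1,\dots,L_c$ is nef and is a non-negative combination of the classes $D_b$, $b\in S$. Then a smooth complete intersection $X\subset Y$ of divisors in $|L_1|,\dots,|L_c|$ has a positive model.
\end{proposition}

For $c=0$ this covers all smooth toric Fano varieties. For a product of projective spaces, one takes $S$ to consist of one hyperplane from each factor.

\begin{proof}
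We use the Laurent polynomial of Przyjalkowski, in the form given in \cite{CKP15}. For $i\notin S$ write $D_i\sim\sum_{b\in S}m_{bi}D_b$, and for $j\geqslant 1$ put $l_{bj}=\sum_{i\in S_j}m_{bi}\geqslant 0$. Take variables $x_i$ for $i\notin S$, and set one variable equal to $1$ in each of the groups $S_1,\dots,S_c$. This leaves $n$ variables. Put
$$
\q=\sum_{i\in S_0}x_i+\sum_{b\in S}\frac{\prod_{j=1}^c\big(\sum_{i\in S_j}x_i\big)^{l_{bj}}}{\prod_{i\notin S}x_i^{m_{bi}}}.
$$
The multinomial theorem gives
$$
[\q^k]=k!\sum_\beta\frac{\prod_{j=1}^c(L_j\cdot\beta)!}{\prod_{i=1}^r(D_i\cdot\beta)!},
$$
where $\beta\in H_2(Y,\Z)$ runs over the classes with $L_0\cdot\beta=k$ and $D_i\cdot\beta\geqslant 0$ for all $i$. By Givental's theorem \cite[Corollary~D.5]{CCGK16}, the polynomial $\q$ satisfies the period condition.

Each $x_i$ with $i\in S_0$ occurs in $\q$. For each $j\geqslant 1$ some $l_{bj}$ is positive, so every ratio of two variables in $S_j$ is a ratio of two monomials of $\q$. Hence the exponents generate the lattice.

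To compute $d(\q)$, let $u=(u_i)_{i\notin S}$, where $u_i=0$ for the variables set equal to $1$. Put $\mu_j=\max_{i\in S_j}u_i$ for $j\geqslant 1$, and define
$$
w_i=\left\{\begin{aligned}
&1-u_i&&\text{if }i\in S_0,\\
&\mu_j-u_i&&\text{if }i\in S_j\text{ with }j\geqslant 1,\\
&1-\textstyle\sum_{j\geqslant 1} l_{ij}\mu_j+\sum_{i'\notin S}m_{ii'}u_{i'}&&\text{if }i\in S.
\end{aligned}\right.
$$
Then $\sum w_iD_i\sim_\R L_0$. The point $u$ lies in $-\nabla$ if and only if all $w_i$ are non-negative. The map $u\mapsto w$ is piecewise unimodular. It identifies $-\nabla$ with the union of the faces
$$
w_{i_1}=\dots=w_{i_c}=0,\qquad i_1\in S_1,\ \dots,\ i_c\in S_c,
$$
of the polytope $\{w\geqslant 0\mid\sum w_iD_i\sim_\R L_0\}$ of the ample divisor $L_0$. In particular, $\nabla$ is bounded, so the origin is interior to the Newton polytope of $\q$. The normalized volume of such a face is $L_0^n\cdot D_{i_1}\cdots D_{i_c}$. Summing over the faces, we get
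$$
d(\q)=L_0^n\cdot L_1\cdots L_c=(-K_X)^n.\qedhere
$$
\end{proof}

Theorems~\ref{theorem:main} and~\ref{theorem:divisibility} now follow from Corollary~\ref{corollary:reduction} and Propositions~\ref{proposition:gamma}, \ref{proposition:positive}, \ref{proposition:threefolds} and~\ref{proposition:ci}, together with the remark on products in Section~\ref{section:positive}.

\section{Cubic surfaces}
\label{section:cubic}

In this section we prove Theorem~\ref{theorem:cubic}. Start with the model $\p_0=x+y+\frac{1}{xy}$ of $\PP^2$. It has a log Calabi--Yau compactification $(Z,\f)$ that is a relatively minimal elliptic surface, and $\f^{-1}(\infty)$ is a wheel of nine curves.

The substitution $(x,y)\mapsto\big(\frac{xy}{1+x},\frac{y}{1+x}\big)$ turns $\p_0$ into the polynomial $\p_1$ of Example~\ref{example:quadric}. The further substitution $(x,y)\mapsto\big(\frac{xy^3}{(1+x)^3},\frac{y}{1+x}\big)$ turns $\p_1$ into
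$$
\p_2=y+\frac{2(1+x)^2}{y^2}+\frac{(1+x)^5}{xy^5}.
$$
Both substitutions are mutations, so they preserve $\Omega$ and the constant terms of all powers \cite{ACGK12}. We check the three conditions for $\p_2$.

\emph{The compactification.} For $j=1,2$, the substitutions give a birational map $\psi\colon\T\dashrightarrow Z$ with $\f\circ\psi=\p_j$. It is a morphism, because every smooth compactification of $\p_j$ dominates its unique relatively minimal model $Z$. It pulls back the nowhere vanishing form $\Omega$ on $Z\setminus\f^{-1}(\infty)$ to $\Omega$. So $\psi$ is \'etale and birational, hence an open embedding. Thus $(Z,\f)$ is a log Calabi--Yau compactification of both $\p_1$ and $\p_2$.

\emph{The period condition.} Consider the triangle with vertices $(2,-1)$, $(-1,2)$, $(-1,-1)$, and mark its boundary lattice points with non-zero complex numbers. By \cite[\S3 and Proposition~21]{Prz17}, such markings determine a class $B$ on the cubic surface $X$ and a weak Landau--Ginzburg model of $(X,B)$ supported on the triangle. Along an edge with consecutive markings $m_0,\dots,m_3$, the coefficients of this model are those of
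$$
m_0\Big(1+\frac{m_1}{m_0}s\Big)\Big(1+\frac{m_2}{m_1}s\Big)\Big(1+\frac{m_3}{m_2}s\Big).
$$
Mark the vertices with $1$, and the other six points with a primitive cube root of unity. The product becomes $1+s^3$, so the model is $(x^3+y^3+1)/xy$. The constant term of its $3k$-th power is $(3k)!/(k!)^3$, and the constant terms of its other powers vanish. The same is true for $\p_0$, and hence for $\p_2$. So $\p_2$ is a weak Landau--Ginzburg model of $(X,B)$.

\emph{The toric condition.} The Newton polygon of $\p_2$ has vertices $(0,1)$, $(-1,-5)$ and $(4,-5)$. It is the convex hull of the nine vectors
\begin{gather*}
(0,1),\quad(-1,-5),\quad(0,-1),\quad(1,-3),\quad(1,-2),\\
(2,-3),\quad(3,-4),\quad(4,-5),\quad(1,-1).
\end{gather*}
Any two cyclically consecutive vectors form a basis of $\Z^2$. So they define a smooth projective toric surface $T$ with $K_T^2=3$.

The surface $T$ is obtained from a Hirzebruch surface by five blow ups. This Hirzebruch surface is the special fiber of a smooth projective family with general fiber $\mathbb{F}_0$ or $\mathbb{F}_1$. The five-fold iterated blow ups of the fibers of this family are parametrized by a smooth irreducible variety, and the general one is a smooth cubic surface. A general curve through the point corresponding to $T$ gives the required degeneration.

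Thus $\p_2$ is a toric Landau--Ginzburg model of $(X,B)$ with $[\f^{-1}(\infty)]=9$. Theorem~\ref{theorem:cubic} is proved.

\end{document}
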